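\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\scri}{\mathfrak{I}^{+}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Radiating Space-times and the Exact Complex Centers of Mass and Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An asymptotically flat space-time is assigned a \textit{complex center of
mass} by selecting the complex shear-free cuts of null infinity on which the
complex dipole (mass dipole plus $i$ times angular momentum) is zero. Outside
the stationary and algebraically special cases, this condition has been solved
only to second order and with the harmonics $l>2$ discarded.

We solve it for radiating Einstein--Maxwell space-times with no expansion and
no truncation. Under explicit bounds on the asymptotic data, the world-line
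exists for all time, is unique, and is the limit of a geometrically convergent
iteration. The bounds hold near every non-radiating space-time of positive
mass, for decaying radiation analytic in a wide enough strip. At early and late
times the amplitude is unrestricted. The same iteration gives the complex
center of charge. When the two world-lines coincide we find the exact departure
from the Dirac gyromagnetic ratio, and show that it need not vanish.
\end{abstract}

\section{Introduction}

Our aim is to show that the complex centers of mass and charge, which Adamo and
Newman calculated exactly for asymptotically stationary space-times \cite{AN},
can be constructed without approximation in space-times that radiate.

The construction takes place on future null infinity, $\scri$, with Bondi
coordinates $(u,\zeta,\bar\zeta)$. The $l=1$ part of the Weyl component
$\psi_1^0$ is identified with the complex dipole. One lets $u$ become complex
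and considers the \textit{good cuts}, on which the shear vanishes. These are
the points of $\mathcal H$-space \cite{HNPT}, and curves in that space generate
the regular asymptotically shear-free null geodesic congruences (NGCs). Each
good cut has its own tetrad and hence its own dipole. The curve along which
this dipole vanishes is the complex center of mass \cite{KNS05,KNS08,Review}.

The defining equation is cubic in the gradient of the cut and is coupled to the
non-linear good cut equation. Exact solutions are known in the stationary case
\cite{AN} and for algebraically special metrics \cite[Sec.~5]{Review}. General
radiating fields have been treated by expanding to second order about
Reissner--Nordstr\"om and keeping $l\le2$ \cite{KNS08,Review,AN11}. The same
kind of approximation is used for the center of charge, even in flat space
\cite{KNS07}. The existence of a unique world-line is asserted in that
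literature, but we know of no proof.

Other notions of center of mass use real cuts or twistors
\cite{Moreschi,Helfer,KQ,KSW} and do not produce this world-line. The closest
rigorous result is that of Dain and Moreschi \cite{DM}, who solved the real
``nice section'' equation under an explicit bound on the news. Our estimates on
the sphere are modelled on theirs.

Our main tool is an exact identity. On a good cut the gradient of the cut can
be eliminated from the dipole, which becomes the integral of a fixed flux
density over a region of $\scri$. This is a variant, for complex cuts, of the
balance law of Ashtekar, Dray and Streubel \cite{AS,DS}. It turns the good cut
equation and the center of mass condition into a single fixed point problem
with an explicit Lipschitz constant $\theta$. In the absence of radiation
$\theta=0$, and the result of \cite{AN} is a special case.

Section 2 derives the identity and the main result, Theorem 1. Section 3
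verifies its hypotheses for broad classes of radiating data and gives the exact
equations of motion. Section 4 treats the center of charge and the gyromagnetic
ratio. As in \cite{AN}, all statements concern solutions of the asymptotic
field equations on $\scri$.

\section{Complex Center of Mass in a Radiating Space-time}

We use the conventions of \cite{AN,Review}, set Newton's constant and $c$ equal
to one, and drop the superscript $0$ from the asymptotic fields. Let
$\Omega\subset\mathbb C$ be closed, convex, symmetric about the real axis and
with non-empty interior. The main case is the strip $|\Im u|\le b$. The fields
are assumed smooth, and holomorphic in $u$, on a neighborhood of
$\Omega\times S^2$. A tilde denotes the continuation of the complex conjugate,
$\tilde f(u)=\overline{f(\bar u)}$. With $k=2$, the asymptotic equations that we
need are
\begin{align}
\dot\psi_1&=-\eth\psi_2+2\sigma\psi_3+2k\phi_1\tilde\phi_2, &
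\psi_3&=\eth\dot{\tilde\sigma},\notag\\
\dot\psi_2&=-\eth\psi_3+\sigma\psi_4+k\phi_2\tilde\phi_2, &
\psi_4&=-\ddot{\tilde\sigma},\label{bianchi}\\
\dot\phi_0&=-\eth\phi_1+\sigma\phi_2, &
\dot\phi_1&=-\eth\phi_2.\notag
\end{align}
The mass aspect is real for real $u$ and obeys
\begin{equation}
\Psi=\psi_2+\eth^2\tilde\sigma+\sigma\dot{\tilde\sigma},\qquad
\dot\Psi=\dot\sigma\dot{\tilde\sigma}+k\phi_2\tilde\phi_2 .\label{aspect}
\end{equation}

We label points of the sphere by the unit vector $x$, and put $y=\bar\eth x$.
With a suitable orientation of the axes,
\begin{equation}
\eth^2x=0,\qquad \eth y=-2x,\qquad
y_i\,\eth x_j=\delta_{ij}-x_ix_j+i\epsilon_{ijk}x_k .\label{xy}
\end{equation}
We write $\av{f}$ for the mean over the sphere and $\|f\|^2=\av{|f|^2}$. The
Bondi four-momentum $P^a$ is given by
\begin{equation}
p^a\equiv\sqrt2P^a=-\tfrac12\av{\Psi\,(1,x)}.\label{mom}
\end{equation}

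A \textit{cut} $u=G(x)$ is a smooth map $G:S^2\to\Omega$. We decompose it as
\begin{equation}
G=\tau-z\cdot x+h,\label{decomp}
\end{equation}
where $h$ contains the harmonics $l\ge2$. The usual world-line coordinates are
then $\xi^a=\sqrt2(\tau,z)$. Square brackets denote restriction to the cut,
$[f]=f(G(x),x)$. With $L=\eth G$, the chain rule reads
\begin{equation}
\eth[f]=[\eth f]+L[\dot f].\label{chain}
\end{equation}
The null rotation to the tetrad of the cut gives
\begin{align}
\psi_1^*&=[\psi_1]-3L[\psi_2]+3L^2[\psi_3]-L^3[\psi_4], &
\psi_3^*&=[\psi_3]-L[\psi_4],\notag\\
\psi_2^*&=[\psi_2]-2L[\psi_3]+L^2[\psi_4], &
\phi_1^*&=[\phi_1]-L[\phi_2],\label{star}\\
\phi_0^*&=[\phi_0]-2L[\phi_1]+L^2[\phi_2], &
\sigma^*&=[\sigma]-\eth^2G.\notag
\end{align}
In the normalization of \cite{AN}, the complex dipole of the cut is
\begin{equation}
D(G)=\tfrac14\av{\psi_1^*\,y}.
\end{equation}
A \textit{center of mass cut} is one with
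\begin{equation}
\sigma^*=0,\qquad D(G)=0.\label{cm}
\end{equation}
This is the definition of \cite{Review}, with the $l=1$ projection taken at
fixed $\tau$. It is BMS invariant \cite[Sec.~7]{Review}, so any convenient
Bondi frame may be used.

We begin by finding how $D$ changes under a variation $\delta G=V$ of an
arbitrary cut. Set
\begin{align*}
I_0&=[\eth\psi_2]-2L[\eth\psi_3]+L^2[\eth\psi_4],\\
I_j&=[\dot\psi_j]-2L[\dot\psi_{j+1}]+L^2[\dot\psi_{j+2}],\qquad j=1,2.
\end{align*}
Eqs.(\ref{star}), (\ref{bianchi}) and (\ref{chain}) give, respectively,
\begin{align*}
\delta\psi_1^*&=V(I_1-LI_2)-3\psi_2^*\eth V,\\
I_1&=-I_0+2[\sigma]\psi_3^*+2k\phi_1^*[\tilde\phi_2],\\
\eth\psi_2^*&=I_0+LI_2-2\psi_3^*\eth L .
\end{align*}
Hence
\begin{equation*}
\delta\psi_1^*=-V\eth\psi_2^*-3\psi_2^*\eth V+2V\sigma^*\psi_3^*
+2kV\phi_1^*[\tilde\phi_2].
\end{equation*}
Introduce the vector-valued operator $Kf=xf+y\,\eth f$. One integration by
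parts yields
\begin{equation}
\delta D=-\tfrac12\av{\psi_2^*KV}+\tfrac12\av{V\sigma^*\psi_3^*\,y}
+\tfrac k2\av{V\phi_1^*[\tilde\phi_2]\,y}.\label{dD}
\end{equation}

Now put $s=[\tilde\sigma]$. From Eqs.(\ref{aspect}) and (\ref{chain}),
\begin{equation}
\psi_3^*=\eth[\dot{\tilde\sigma}],\qquad
\psi_2^*=[\Psi]-\eth^2s-\sigma^*[\dot{\tilde\sigma}].\label{psi2}
\end{equation}
Eq.(\ref{xy}) gives $\eth^2KV=y\,\eth^3V-3x\,\eth^2V$, and therefore
\begin{equation*}
\av{\eth^2s\;KV}=-\av{\eth^2V\;Ks}.
\end{equation*}
Since $\delta s=V[\dot{\tilde\sigma}]$, Eq.(\ref{dD}) becomes
\begin{equation*}
\delta D=-\tfrac12\av{[\Psi]KV}-\tfrac12\av{\eth^2V\,Ks}
+\tfrac12\av{\sigma^*K\delta s}+\tfrac k2\av{V\phi_1^*[\tilde\phi_2]\,y}.
\end{equation*}
On substituting $\eth^2V=V[\dot\sigma]-\delta\sigma^*$, the terms containing
$\sigma^*$ form a total variation. We therefore define
\begin{equation}
Q(G)=D(G)-\tfrac12\av{\sigma^*Ks}.\label{Q}
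\end{equation}
This equals $D$ on good cuts, and on a Bondi cut it is the Dray--Streubel
charge \cite{DS}. Its variation is
\begin{equation*}
\delta Q=-\tfrac12\av{[\Psi]KV}-\tfrac12\av{V[\dot\sigma]Ks}
+\tfrac k2\av{V\phi_1^*[\tilde\phi_2]\,y}.
\end{equation*}

Here $Ks=[K\tilde\sigma]+Ly[\dot{\tilde\sigma}]$ and
$\phi_1^*=[\phi_1]-L[\phi_2]$. By Eq.(\ref{aspect}), the two terms containing
$L$ add up to
\begin{equation*}
-\tfrac12\av{Vy\,L[\dot\Psi]}
=-\tfrac12\av{Vy\,\big(\eth[\Psi]-[\eth\Psi]\big)}.
\end{equation*}
On the other hand,
\begin{equation}
-\tfrac12\av{[\Psi]KV}=-\tfrac12\av{V\big(3x[\Psi]-y\,\eth[\Psi]\big)}.
\label{parts}
\end{equation}
The terms in $\eth[\Psi]$ cancel, and no derivative of $G$ remains. We are left
with $\delta Q=\av{V[F]}$, where
\begin{equation}
F(u,x)=-\tfrac12\big(3x\Psi-y\,\eth\Psi+\dot\sigma K\tilde\sigma
-k\phi_1\tilde\phi_2\,y\big)\label{F}
\end{equation}
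is a fixed function on $\scri$. Integrating along the segment between any two
cuts gives the flux identity
\begin{equation}
Q(G_1)-Q(G_0)=\av{\int_{G_0}^{G_1}F\,du}.\label{flux}
\end{equation}
The center of mass cuts are thus the solutions of $\sigma^*=0$, $Q=0$. In the
rest of this section we use no property of $Q$ other than Eq.(\ref{flux}).

To solve these equations, choose a smooth, $u$-independent reference density
$F^0(x)$ such that
\begin{equation}
\av{F^0}=0,\qquad B_{ij}\equiv\av{F^0_ix_j}\ \text{is invertible}.\label{ref}
\end{equation}
Then $w=B^{-1}F^0-3x$ contains only $l\ge2$. The natural choice is
\begin{equation}
F^0=-\tfrac12(3x\Psi_0-y\,\eth\Psi_0),\label{F0}
\end{equation}
for a time-independent mass aspect $\Psi_0$. Eq.(\ref{parts}), together with
$K_i1=x_i$ and $K_ix_j=\delta_{ij}+i\epsilon_{ijk}x_k$, shows that
\begin{equation}
\av{F^0(\tau-z\cdot x)}=\vec p\,\tau-p^0z-i\,z\times\vec p,\label{poinc}
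\end{equation}
where $p^a$ is the momentum of $\Psi_0$. So Eq.(\ref{ref}) holds in the rest
frame of any $\Psi_0$ with mass $M>0$. There $B_{ij}=m\delta_{ij}$, with
$m=\sqrt2M$.

For a vector-valued function $g(u,x)$ define
\begin{equation*}
\|g\|_\Omega=\frac1{\sqrt3}\,\sup_{e\in\mathbb C^3,\,|e|=1}
\Big\|\sup_{u\in\Omega}|e\cdot g|\Big\| .
\end{equation*}
Then $\|3x\|_\Omega=1$, and by the Cauchy--Schwarz inequality
\begin{equation}
\Big|\av{\int_{G_0}^{G_1}g\,du}\Big|\le\sqrt3\,\|g\|_\Omega\,\|G_1-G_0\| .
\label{CS}
\end{equation}
We measure the data by the dimensionless numbers
\begin{gather}
\nu=\frac{1}{\sqrt{24}}\sup_{\Omega\times S^2}|\dot\sigma|,\qquad
\epsilon=\|B^{-1}(F-F^0)\|_\Omega,\qquad \beta=\|w\|_\Omega,\notag\\
\theta=\sqrt{\nu^2+(\epsilon+\beta\nu)^2}.\label{theta}
\end{gather}
From now on we assume $\theta<1$, and we set
\begin{equation}
C=1+\frac{\sqrt{11}\,\theta}{1-\theta},\qquad
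\kappa=\frac{\sqrt{11}\,\theta}{\sqrt{1-\theta^2}}.
\end{equation}

The operator $\eth^2$ maps the spin-weight zero functions with $l\ge2$ onto the
spin-weight two functions. It multiplies the norm of the $l$-th harmonic by
$\sqrt{\Lambda_l}$, where $\Lambda_l=(l-1)l(l+1)(l+2)\ge24$. A pure harmonic
$f_l$ satisfies $\sup|f_l|\le\sqrt{2l+1}\,\|f_l\|$, and
\begin{equation*}
\sum_{l\ge2}\frac{2l+1}{\Lambda_l}
=\sum_{l\ge2}\Big(\frac1{l^2-1}-\frac1{(l+1)^2-1}\Big)=\frac13 .
\end{equation*}
The inverse operator therefore obeys
\begin{equation}
\|\eth^{-2}f\|\le\frac{\|f\|}{\sqrt{24}},\qquad
\sup|\eth^{-2}f|\le\frac{\|f\|}{\sqrt3}.\label{green}
\end{equation}

Now define $N(G)=\hat h(G)-x\cdot\hat z(G)$, where
\begin{equation}
\hat h(G)=\eth^{-2}[\sigma],\qquad
\hat z(G)=B^{-1}\big(Q(G)-\av{F^0G}\big)+\av{w\,\hat h(G)}.\label{N}
\end{equation}
For a cut $X=\tau-z\cdot x+h$ we have $B^{-1}\av{F^0X}=-z+\av{wh}$, and so
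\begin{equation}
\tau+N(X)-X=\eth^{-2}\sigma^*
-x\cdot\Big(B^{-1}Q(X)+\av{w\,\eth^{-2}\sigma^*}\Big).\label{res}
\end{equation}
The right side vanishes exactly when $\sigma^*=0$ and $Q(X)=0$. Hence the
center of mass cuts of mean $\tau$ are precisely the cuts satisfying
$G=\tau+N(G)$. We write $r(X)$ for the supremum of the modulus of
Eq.(\ref{res}). This \textit{residual} measures the shear and dipole of $X$.

Through Eq.(\ref{flux}), $N$ is defined for every $G\in L^2(S^2)$ with values
in $\Omega$. Take two such functions, and denote differences by $\Delta$.
Eqs.(\ref{flux}), (\ref{CS}) and (\ref{green}) give
\begin{equation*}
\|\Delta\hat h\|\le\nu\|\Delta G\|,\qquad
\sup|\Delta\hat h|\le\sqrt8\,\nu\|\Delta G\|,\qquad
|\Delta\hat z|\le\sqrt3(\epsilon+\beta\nu)\|\Delta G\| .
\end{equation*}
The two parts of $N$ are orthogonal, and $\|x\cdot z\|=|z|/\sqrt3$. Thus
\begin{equation}
\|\Delta N\|\le\theta\|\Delta G\|,\qquad
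\sup|\Delta N|\le\sqrt{11}\,\theta\|\Delta G\| .\label{lip}
\end{equation}

Let $\Pi:\mathbb C\to\Omega$ be the nearest point projection, which does not
increase distances. For each $\tau\in\mathbb C$, the map
$G\mapsto\tau+N(\Pi G)$ is a contraction of $L^2(S^2)$. It has a unique fixed
point $G_\tau$, which lies in the Sobolev space $H^2$ and so is continuous.
Every center of mass cut of mean $\tau$ must equal $G_\tau$.

Conversely, suppose that $G_\tau$ takes its values in $\Omega$. Then
$\eth^2G_\tau=\sigma(G_\tau,x)$. For $n\ge2$, $G_\tau\in H^n$ implies
$[\sigma]\in H^n$ and hence $G_\tau\in H^{n+2}$. So $G_\tau$ is smooth and is a
center of mass cut. Existence is therefore a matter of locating the values of
$G_\tau$.

Start from any cut $X_0=X$ of mean $\tau$, and iterate
$X_{n+1}=\tau+N(\Pi X_n)$. Then
$\|G_\tau-X_n\|\le\theta^nr(X)/(1-\theta)$, and the second estimate in
Eq.(\ref{lip}) gives
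\begin{equation}
\sup|G_\tau-X_n|\le\frac{\sqrt{11}\,\theta^n}{1-\theta}\,r(X)\quad(n\ge1),
\qquad \sup|G_\tau-X|\le C\,r(X).\label{err}
\end{equation}

Next we consider the dependence on $\tau$. Since $N$ has zero mean, two fixed
points satisfy $\|\Delta G\|^2\le|\Delta\tau|^2+\theta^2\|\Delta G\|^2$. By
Eq.(\ref{lip}),
\begin{equation}
\sup|G_{\tau_1}-G_{\tau_2}-(\tau_1-\tau_2)|\le\kappa\,|\tau_1-\tau_2| .
\label{tau}
\end{equation}
For $n\ge2$, $N$ is a holomorphic map into $H^{n+2}$ on the open set of $H^n$
functions with values in the interior of $\Omega$. Its derivative $N'$ is
therefore compact on $H^n$. By Eq.(\ref{lip}) the operator $1-N'$ is injective,
hence invertible. The implicit function theorem and uniqueness show that
$G_\tau$ is holomorphic in $\tau$, in every $H^n$, wherever its values are
interior to $\Omega$. The same applies to any parameter on which $\sigma$ and
$Q$ depend holomorphically.

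Now let $\Omega$ be the strip $|\Im u|\le b$, and define
\begin{equation}
a=\sup_{t\in\mathbb R}\ \inf\{r(X):\ X\ \text{a real cut},\ \av{X}=t\}.
\label{a}
\end{equation}
Eq.(\ref{err}) gives $|\Im G_t|\le Ca$ for real $t$. Then Eq.(\ref{tau}) gives
\begin{equation}
|\Im G_\tau|\le Ca+(1+\kappa)|\Im\tau| .\label{imag}
\end{equation}

It remains to construct the NGC on real $\scri$. Suppose that
$2Ca<(1-\kappa)b$. Then $\kappa<1$, so for fixed $(u,x)$ the map
$\tau\mapsto u+\tau-G_\tau(x)$ is a contraction of $\mathbb C$. There is thus
exactly one $\tau=T(u,x)$ with $G_\tau(x)=u$. For real $u$, apply
Eq.(\ref{tau}) to $T$ and $\Re T$ and take imaginary parts. This gives
$(1-\kappa)|\Im T|\le Ca$, and Eq.(\ref{imag}) then gives
\begin{equation*}
|\Im G_T|\le \frac{2Ca}{1-\kappa}<b .
\end{equation*}
So every real point of $\scri$ lies on exactly one center of mass cut. Since
$|\partial_\tau G_\tau-1|\le\kappa<1$, the function $T$ is smooth, and so is
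$L(u,x)=\eth G_\tau|_{\tau=T(u,x)}$. Applying Eq.(\ref{chain}) to
$[L]=\eth G_\tau$ gives
\begin{equation*}
\eth L+L\dot L=\sigma ,
\end{equation*}
which is the condition for an asymptotically shear-free NGC. The congruence is
regular because $L$ is everywhere finite. We have proved the following.

\begin{theorem}
Suppose that $\theta<1$.

(i) For each $\tau\in\mathbb C$, at most one center of mass cut of mean $\tau$
lies in $\Omega$. It exists if there is a cut $X$ of mean $\tau$ such that
$\Omega$ contains the closed discs of radius $Cr(X)$ about the values of $X$.
It is then the limit of the iterates $X_n$, with the error bound (\ref{err}).

(ii) If $\Omega$ is the strip $|\Im u|\le b$ and $Ca<b$, the complex center of
mass world-line exists for all real $\tau$. It is holomorphic for
$|\Im\tau|<(b-Ca)/(1+\kappa)$.

(iii) If moreover $2Ca<(1-\kappa)b$, the world-line generates a regular
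asymptotically shear-free NGC on all of real $\scri$.
\end{theorem}

Uniqueness here is among all cuts in $\Omega$, however far they are from $X$.
The two basic thresholds cannot be relaxed by a constant factor. Minkowski
space, with $F^0=3x$, has $\theta=1$, and every good cut has zero dipole. The
Kerr metric has $\theta=0$, $C=1$ and $a=|J|/m$, so $Ca<b$ says exactly that its
center of mass cuts $t-iJ\cdot x/m$ lie inside the strip.

\section{Motion of the Center of Mass}

Consider first a non-radiating space-time, $\dot\sigma=\phi_2=0$, in its rest
frame and with positive mass. It need not be asymptotically stationary: the
mass aspect and the magnetic part of the shear are arbitrary. Taking
$\Psi_0=\Psi$ gives $F=F^0$ and $\theta=0$, so $N$ is a constant map and
\begin{equation}
\begin{gathered}
G_\tau=\tau+N_0,\qquad N_0=h_0-x\cdot z_0,\\
h_0=\eth^{-2}\sigma,\qquad mz_0=Q(0)-\tfrac12\av{\Psi Kh_0}.
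\end{gathered}\label{nonrad}
\end{equation}
Here $Q(u)$ denotes the value of $Q$ on a Bondi cut. The treatment of magnetic
shear as an imaginary supertranslation is familiar from \cite{Helfer}. For
$\sigma=0$ we recover $M\xi^i=D^i_{(mass)}+iJ^i$, the result of \cite{AN}.

We now turn to radiating data. Suppose that, for some $\delta>0$,
\begin{equation}
\dot\sigma,\ \phi_2\ \text{and their first angular derivatives are}\
O(|u|^{-1-\delta})\label{decay}
\end{equation}
uniformly in the strip $|\Im u|\le b$. By Eqs.(\ref{bianchi}) and
(\ref{aspect}), $\phi_1$ and $K\tilde\sigma$ are bounded, and $\sigma$ and
$\Psi$ have limits $\sigma_\pm$ and $\Psi_\pm$ as $\Re u\to\pm\infty$. Let
$p^a_\pm$ be the momentum of $\Psi_\pm$, and let $F_\pm$ be the density
(\ref{F0}) built from $\Psi_\pm$. Eq.(\ref{F}) shows that
\begin{equation}
F-F_\pm=O(|u|^{-1-\delta})\qquad(\pm\Re u\ge0).\label{Fdecay}
\end{equation}

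At late times the amplitude is irrelevant. Suppose that the frame is the final
rest frame, with $\vec p_+=0$ and $p_+^0>0$. Then $\av{F_+}=0$, so $Q(u)$ has a
limit $Q_+$, which it approaches at the rate $u^{-\delta}$. Let $N_+$ be given
by Eq.(\ref{nonrad}) with $\sigma_+$, $\Psi_+$ and $Q_+$, so that
$Q_++\av{F_+N_+}=0$. Assume $\sup|\Im N_+|<b$.

Take $F^0=F_+$, and let $\Omega$ be the part $\Re u\ge u_1$ of the strip. For
large $u_1$ we have $\theta<1$. On the trial cut $X=t+N_+$, with $t$ large,
\begin{gather*}
\sigma^*=[\sigma]-\sigma_+=O(t^{-\delta}),\\
Q(X)=Q(t)+\av{F_+N_+}+O(t^{-1-\delta})=O(t^{-\delta}).
\end{gather*}
Hence $r(X)=O(t^{-\delta})$, and Theorem 1(i) applies.

For existence at all times, start from any non-radiating background as in
Eq.(\ref{nonrad}). Keep its values of $\sigma,\Psi,\psi_1,\phi_0,\phi_1$ on
$u=0$, and add radiation
\begin{equation}
\dot\sigma=\lambda\,n_1(u,x),\qquad \phi_2=\lambda\,n_2(u,x),\label{family}
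\end{equation}
where $\lambda$ is real and $n_1,n_2$ satisfy (\ref{decay}). With the
background $F^0$ we have $\theta=O(\lambda)$, and the constant in
Eq.(\ref{Fdecay}) is $O(\lambda)$.

The system may recoil, so the trial cuts must follow it. Put
$v_\pm=\vec p_\pm/p^0_\pm$, which is small, and
\begin{equation*}
Y_t=t\,(1-v_\pm\cdot x)\qquad\text{for }\pm t\ge0 .
\end{equation*}
The function $Y_t$ has the sign of $t$, and $\av{F_\pm Y_t}=0$ by
Eq.(\ref{poinc}). Eqs.(\ref{flux}) and (\ref{Fdecay}) then give
$Q(Y_t)=Q(0)+O(\lambda)$, uniformly in $t$. On the real cut $X=Y_t+\Re N_0$ it
follows that
\begin{align*}
\sigma^*&=\sigma|_{u=0}-\eth^2\Re N_0+O(\lambda),\\
Q(X)&=Q(0)+\av{F^0\Re N_0}+O(\lambda).
\end{align*}
The leading terms are those of the cut $\Re N_0$ in the background, for which
Eq.(\ref{res}) equals $i\Im N_0$. Therefore
\begin{equation*}
a\le\sup|\Im N_0|+O(\lambda),\qquad C=1+O(\lambda),\qquad\kappa=O(\lambda).
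\end{equation*}

Finally, $\sigma$ and $F$ are polynomials in $\lambda$, and $Q(0)$ does not
depend on it. The implicit function argument of Section 2 then shows that, for
fixed $\tau$, $G_\tau$ is holomorphic in $\lambda$ near zero. We collect these
conclusions.

\begin{theorem}
Assume the decay condition (\ref{decay}) in the strip $|\Im u|\le b$.

(i) Let the radiation have any amplitude, with $\vec p_+=0$, $p^0_+>0$ and
$\sup|\Im N_+|<b$. There is a $u_1$ such that, for each large real $\tau$,
exactly one center of mass cut of mean $\tau$ lies in $\Re u\ge u_1$. It
satisfies $G_\tau=\tau+N_++O(\tau^{-\delta})$. The time-reversed statement also
holds.

(ii) Consider the family (\ref{family}) about any non-radiating background of
positive mass with $\sup|\Im N_0|<b$. For all small $\lambda$ the world-line
exists and is unique for all real $\tau$. If $2\sup|\Im N_0|<b$, it generates a
regular asymptotically shear-free NGC on all of real $\scri$. For each real
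$\tau$, its perturbation series in $\lambda$, with all harmonics retained, has
a positive radius of convergence.
\end{theorem}

The explicit constants of Theorem 1 also cover strong radiation, as a vacuum
example shows. Put $\rho=\tanh(u/2m)$ and $\Sigma=1-x_3^2$, and take
\begin{equation*}
\sigma=\frac m2\,\rho\,(\eth x_3)^2,\qquad
\Psi=-2m+\frac m8\Big(\rho-\frac{\rho^3}3\Big)\Sigma^2,\qquad
\psi_1|_{u=0}=6iJ\cdot\eth x .
\end{equation*}
The spin $J$ has any direction, and $|J|\le M^2=m^2/2$. The radiated energy is
$2M/45$, over four per cent of the mass. With $U=\Sigma^2x$ and
$W=4x_3\Sigma\,y\,\eth x_3$, Eq.(\ref{F}) gives
\begin{equation*}
F-3mx=-\frac m{16}\Big\{\Big(\rho-\frac{\rho^3}3\Big)(3U+W)
+\rho(1-\rho^2)(U-W)\Big\}.
\end{equation*}
The vectors $U$ and $W$ are pointwise orthogonal and have zero mean, with
$\|U\|^2=128/315$ and $\|W\|^2=512/315$. In the strip $b=\pi m/2$ we have
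$|\rho|\le1$. Taking $F^0=3mx$, we find $\beta=0$, $\nu^2\le1/96$ and
\begin{equation*}
\epsilon\le\frac1{16\sqrt3}\Big(\frac43\sqrt{\frac{1664}{315}}
+2\sqrt{\frac{640}{315}}\Big)<0.214 .
\end{equation*}
Hence $\theta<0.24$ and $C<2.05$. On the Bondi cuts $Q=iJ$ and
$\eth^{-2}\sigma=\frac m4\rho(x_3^2-\frac13)$, so $a\le m/6+|J|/m\le2m/3$. Thus
$Ca<1.37m<b$, and the world-line exists throughout the burst and for all time.

The equations of motion follow without approximation. Let a prime denote
$d/d\tau$, and put $V=G_\tau'=1-z'\cdot x+h'$. Evaluate the momentum
(\ref{mom}) on the cut $G_\tau$, where it is in general complex. By
Eq.(\ref{psi2}) it equals $-\frac12\av{\psi_2^*(1,x)}$. Setting $\delta D=0$ in
Eq.(\ref{dD}), and differentiating $p^a$ and the good cut equation, we obtain
\begin{align}
\vec p&=p^0z'+i\,z'\times\vec p+\tfrac12\av{\psi_2^*Kh'}
-\tfrac k2\av{V\phi_1^*[\tilde\phi_2]\,y},\label{PMv}\\
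(p^a)'&=-\tfrac12\av{V[\dot\sigma\dot{\tilde\sigma}+k\phi_2\tilde\phi_2](1,x)},
\qquad h'=\eth^{-2}\big(V[\dot\sigma]\big).
\end{align}
Eq.(\ref{PMv}) is the exact form of the relation $P=Mv+\cdots$ of
\cite{KNS08,Review}.

As a check, take a charge $q$ with a weak dipole $D^e(u)$, for which
$\phi_2=\ddot D^e\cdot y/\sqrt2$. To leading order the last term of
Eq.(\ref{PMv}) contributes $-\frac23q\,d^2\bar D^e/du_{ret}^2$ to $\vec P$,
where $u_{ret}=\sqrt2u$. This is the known radiation reaction term.

\section{Center of Charge World-line}

The complex electromagnetic dipole of a cut is
\begin{equation*}
D^e(G)=-\frac3{2\sqrt2}\av{\phi_0^*\,y},
\end{equation*}
and a \textit{center of charge cut} is a good cut with $D^e=0$. As in
\cite{AN}, the $l=1$ projection refers to a fixed Lorentz frame.

Suppose that $0\in\Omega$, and put $A=\int_0^u\phi_2\,du$ and
$\chi=\phi_1|_{u=0}$. The charge $q=\av{\chi}$ is taken to be real and non-zero.
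Eqs.(\ref{bianchi}), (\ref{chain}) and (\ref{star}) give
\begin{equation*}
\phi_1^*=\chi-\eth[A],\qquad
\delta\phi_0^*=-V\eth\phi_1^*-2\phi_1^*\eth V+V\sigma^*[\phi_2].
\end{equation*}
Let $HV=2xV+y\,\eth V$, so that $\eth HV=2V\eth x+y\,\eth^2V$. Integrating by
parts,
\begin{align*}
\delta\av{\phi_0^*y}&=-\av{\phi_1^*HV}+\av{\sigma^*y\,\delta[A]}\\
&=-\av{\chi HV}-\av{[A](2V\eth x+y\,\eth^2V)}+\av{\sigma^*y\,\delta[A]}.
\end{align*}
We again substitute $\eth^2V=V[\dot\sigma]-\delta\sigma^*$, and we use
$\av{\chi HV}=\av{V(4x\chi-y\,\eth\chi)}$. The result is that the pair
\begin{align}
Q^e(G)&=-\frac3{2\sqrt2}\av{\big(\phi_0^*-\sigma^*[A]\big)y},\\
F^e&=\frac3{2\sqrt2}\big(4x\chi-y\,\eth\chi+A(2\eth x+\dot\sigma y)\big)
\end{align}
satisfies the flux identity (\ref{flux}). Since $Q^e=D^e$ on good cuts, the
proof of Theorem 1 applies unchanged. One admissible reference density is the
Coulomb one, $3\sqrt2\,qx$.

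Now suppose, in a strip, that one cut is a center of both mass and charge. A
real supertranslation brings it to the form $u=iY(x)$, with $Y$ real. On the
real cut $u=0$, let $M$ be the Bondi energy, and let
\begin{equation*}
J=\Im Q(0),\qquad \mu=\Im Q^e(0).
\end{equation*}
These are the Dray--Streubel angular momentum and the magnetic moment read from
the $l=1$ part of $\phi_0$. In the stationary case they are the spin and
magnetic moment of \cite{AN}. Both $Q$ and $Q^e$ vanish on $iY$, so the two
flux identities give
\begin{equation}
\frac\mu q-\frac JM
=\Im\av{\int_0^{iY}\Big(\frac FM-\frac{F^e}q\Big)du}.\label{anom}
\end{equation}
The Dirac ratio is the vanishing of the left side. For stationary data
$F/M=F^e/q=3\sqrt2\,x$, and we recover $g=2$.

In general the right side is not zero. Take non-radiating data with $\sigma=0$
and $\vec p=0$. After a real translation the center of mass is
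$G_\tau=\tau-iJ\cdot x/m$. The flux identity gives
\begin{gather*}
Q^e(\tau-z\cdot x)=Q^e(0)+\frac3{\sqrt2}\av{\chi x}\tau-B^ez,\\
B^e_{ij}=\frac3{2\sqrt2}\av{\chi(\delta_{ij}+x_ix_j+i\epsilon_{ijk}x_k)}.
\end{gather*}
This vanishes along the whole center of mass line exactly when $\av{\chi x}=0$
and $Q^e(0)=iB^eJ/m$. Taking the imaginary part,
\begin{equation}
\mu_i=\frac q{2M}\,g_{ij}J_j,\qquad
g_{ij}=2\delta_{ij}+\frac3{2q}\av{(x_ix_j-\tfrac13\delta_{ij})\Re\chi}.
\label{g}
\end{equation}

Every value of the gyromagnetic ratio occurs. Let $P_2$ be the Legendre
polynomial, let $J\neq0$ point along the third axis, and take
\begin{gather*}
\sigma=\phi_2=0,\qquad \psi_2=-2m,\qquad \psi_1=6iJ\,\eth x_3,\\
\phi_1=\chi=q\big(1+\gamma P_2(x_3)\big),\qquad
\phi_0=-u\,\eth\chi-\sqrt2\,i\mu\,\eth x_3 ,
\end{gather*}
with $\gamma$ real. These data solve the asymptotic equations. Since
$\av{(x_3^2-\frac13)P_2}=\frac2{15}$, for $\gamma\neq-10$ the two world-lines
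coincide when $\mu=(1+\gamma/10)qJ/M$. Then $g=2+\gamma/5$.

For $\gamma=-10$ the third row of $B^e$ vanishes, and $D^e_3=i\mu$ on every
good cut. If $\mu=0$ the center of mass is one of many centers of charge, and
$g=0$. If $\mu\neq0$ there is no center of charge in this frame, although
$q\neq0$. So some hypothesis such as that of Theorem 1 is needed. In summary:

\begin{theorem}
Theorem 1 holds for the complex center of charge, with $Q^e$ and $F^e$ in place
of $Q$ and $F$. Wherever the centers of mass and charge coincide, the departure
from the Dirac ratio is given exactly by Eq.(\ref{anom}). For non-radiating,
shear-free data at rest with coincident world-lines, the gyromagnetic tensor is
given by Eq.(\ref{g}). Its trace always has the Dirac value, and it equals
$2\delta_{ij}$ if and only if $\Re\chi$ has no $l=2$ part.
\end{theorem}

It is argued in \cite{NS} that coincidence of the world-lines always gives
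$g=2$. That is automatic if the spin and magnetic moment are \textit{defined}
as $M$ and $q$ times the imaginary displacement. Eq.(\ref{g}) shows that it
fails, beyond the stationary case, for the moments read directly from $\psi_1$
and $\phi_0$.

\section{Conclusion}

Stationarity is not needed for an exact treatment of the complex center of
mass. The flux identity (\ref{flux}) removes the gradient terms from the
dipole, and what remains is a contraction with the explicit constant
(\ref{theta}). This gives a unique world-line for all time, error bounds for
every iterate, the associated shear-free congruence, and exact equations of
motion. The stationary line of \cite{AN} appears as a case with $\theta=0$, and
as the late-time limit for systems that settle down to a stationary state. The
Dirac ratio is less robust than the world-lines themselves: it acquires the
correction (\ref{anom}), which can be non-zero even without radiation.

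Two restrictions remain. The data must be analytic in $u$, as complex cuts
require, in a strip wide enough to hold the imaginary displacement. Also, when
$\theta\ge1$ for every choice of $F^0$, we have constructed the center of mass
only at early and late times. Whether the two pieces then join is open.

\end{document}
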